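\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HH}{\mathtt{H}_{n,\beta}}
\newcommand{\SQW}{\mathtt{SqW}_\beta}

\title{A Short Proof of the Rider--Valk\'o Formulas\\ for Random Block Tridiagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rider and Valk\'o found two families of random block tridiagonal matrices with explicit joint eigenvalue densities. We give a short, self-contained proof of their theorem, normalizing constants included. The densities are governed by moments of a structured Gaussian determinant. For $2\times2$ blocks this determinant factors when two eigenvalues coincide, and a degree count then identifies its second and fourth moments. The same count proves their conjecture on Vandermonde sums, once two misprints in its statement are corrected.
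\end{abstract}

\section{Introduction}

Tridiagonal models for the Gaussian ensembles go back to Trotter \cite{Trotter}, who reduced them to Jacobi matrices with independent normal and chi entries. By letting the chi parameters vary continuously, Dumitriu and Edelman \cite{DE} obtained a matrix model for the log-gas at every inverse temperature. A block form of Trotter's reduction was introduced by Bloemendal and Vir\'ag \cite{BV} in their study of spiked matrices. Rider and Valk\'o \cite{RV} deformed this block form in the manner of \cite{DE}. They discovered that for special values of the deformation parameter the eigenvalue density is still explicit, although it is no longer a log-gas. This note gives a short proof of their result.

The model $\HH(r,s)$ is a real ($\beta=1$) or complex ($\beta=2$) Hermitian block tridiagonal matrix of size $rn$ with independent $r\times r$ blocks. The diagonal blocks are GOE or GUE matrices, and the $k$th block above the diagonal is the Cholesky factor of a Wishart matrix with $(r+s)(n-k)$ degrees of freedom. Section~\ref{sec:prelim} has the precise definition.

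Write $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$, and $\Delta(\cA)$ for the same product restricted to indices in a set $\cA$. Let $\cP_{r,n}$ be the set of ordered partitions $(\cA_1,\dots,\cA_r)$ of $\{1,\dots,rn\}$ into sets of size $n$.

\begin{Theorem}[{\cite[Theorem 1.1]{RV}}]\label{thm:main}
Let $\beta\in\{1,2\}$ and $n\ge1$. For $r\ge2$ and $\beta s=2$, the symmetrized joint eigenvalue density of $\HH(r,s)$ is
\begin{equation}\label{density1}
\frac1{Z_{n,\beta,r,2}}\,|\Delta(\lambda)|^\beta\Bigg(\sum_{(\cA_1,\dots,\cA_r)\in\cP_{r,n}}\ \prod_{j=1}^r\Delta(\cA_j)^2\Bigg)e^{-\frac\beta4\sum_{i=1}^{rn}\lambda_i^2}.
\end{equation}
For $r=2$ and $\beta s\in\{2,4\}$, it is
\begin{equation}\label{density2}
\frac{2^n}{Z_{n,\beta,2,\beta s}}\,|\Delta(\lambda)|^{\beta+\frac{\beta s}2}\left|\Pf\left(\frac{\mathbf 1_{i\ne j}}{\lambda_i-\lambda_j}\right)\right|^{\frac{\beta s}2}e^{-\frac\beta4\sum_{i=1}^{2n}\lambda_i^2}.
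\end{equation}
The constants are $Z_{n,\beta,r,2}=C$ when $\beta s=2$ and $Z_{n,\beta,2,4}=(\beta/12)^n\,C$ when $\beta s=4$, where
\begin{equation}\label{eq:C}
C=C_{n,\beta,r,s}=(nr)!\,(2\pi)^{\frac{nr}2}\Big(\frac\beta2\Big)^{a}\,\Gamma\Big(\frac\beta2\Big)^{-nr}\prod_{k=1}^{nr}\Gamma\Big(\frac\beta2\Big(k+s\Big\lceil\frac kr\Big\rceil\Big)\Big)
\end{equation}
and $a=-\frac\beta4nr\big(n(r+s)+s\big)+\big(\frac\beta4-\frac12\big)nr$.
\end{Theorem}

The absolute value around $\Delta(\lambda)$ in \eqref{density2} is left implicit in \cite{RV}.

The proof in \cite{RV}, which is the only one we know of, realizes $\HH(r,s)$ as a biased version of $\HH(r,0)$. This reduces the theorem to moments of a determinant built from the eigenvalues and a Haar matrix, which is later traded for a Gaussian one. Most of the work \cite[Sections 5 and 6]{RV} goes into the case $r=2$. The fourth power of the determinant is expanded over quadruples of subsets, the signs are analyzed, and the result is resummed through Cauchy determinants, a cycle cancellation lemma and a Hafnian.

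We keep the biasing idea, the determinant and the computation of its second moment from \cite{RV}, and make two changes. The main one is that the fourth power is never expanded. When two eigenvalues coincide the determinant factors, so its moments obey a one-step recursion in $n$. The Pfaffian expression obeys the same recursion, and for reasons of degree there is only one solution. This replaces all of the combinatorics just listed. The second change is to start the tridiagonalization from a Gaussian block rather than from coordinate vectors. No Haar matrix then appears, and the constant \eqref{eq:C} comes from a single product of chi moments.

The recursion itself is well known in the theory of the fractional quantum Hall effect, where it is called clustering. The product of $\Delta(\lambda)$ and the Pfaffian is the Moore--Read state \cite{MR}, and its square is the Haffnian state \cite{Green}. The sum in \eqref{density1} is the Read--Rezayi state \cite{ReadRezayi}, as Cappelli, Georgiev and Todorov showed by comparing clustering properties \cite{CGT}. That clustering characterizes these states is also known \cite{SRC,Pakatchi}, and the degree count in Lemma~\ref{lem:unique} is the one used by Simon, Rezayi and Cooper \cite{SRC}. What we add is the observation that the moments of the random determinant cluster. No result from this literature is assumed below.

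Section~\ref{sec:prelim} defines the model and states the two classical facts that we use. Section~\ref{sec:bias} reduces Theorem~\ref{thm:main} to a moment computation, which is carried out in Sections~\ref{sec:second} and~\ref{sec:two}. Section~\ref{sec:identities} is not needed for the theorem. It applies the same argument to a conjecture from \cite{RV}.

\section{Preliminaries}\label{sec:prelim}

Let $\FF=\R$ if $\beta=1$ and $\FF=\mathbb C$ if $\beta=2$. Unitary means orthogonal when $\FF=\R$, and $\dag$ is the conjugate transpose. We set $N=rn$.

\subsection{The matrix model}

A standard normal in $\FF$ has density proportional to $e^{-\beta|x|^2/2}$, so $Ex=0$ and $E|x|^2=1$. A \emph{standard Gaussian matrix} has independent standard normal entries. If $Y$ is such a matrix of size $N\times N$, the law of $(Y+Y^\dag)/\sqrt2$ is denoted by $\mathrm{G}\FF\mathrm{E}(N)$. It is invariant under unitary conjugation. Its entries on and below the diagonal are independent, and those below the diagonal are standard normals.

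For $d>0$ let $\xi_d$ denote a variable with the law of $\beta^{-1/2}\chi_{\beta d}$. Its density on $(0,\infty)$ is proportional to $x^{\beta d-1}e^{-\beta x^2/2}$. To \emph{bias} a probability measure by a nonnegative variable $w$ is to multiply it by $w/Ew$. For $t\ge0$, biasing the law of $\xi_d$ by $\xi_d^{\beta t}$ gives the law of $\xi_{d+t}$, and
\begin{equation}\label{eq:chi}
E\,\xi_d^{\beta t}=\Big(\frac2\beta\Big)^{\beta t/2}\,\frac{\Gamma\big(\frac\beta2(d+t)\big)}{\Gamma\big(\frac\beta2d\big)}.
\end{equation}

\begin{Definition}
For $m>r-1$, let $\SQW(r,m)$ be the law of the $r\times r$ lower triangular matrix with independent entries that has standard normals below the diagonal and $\xi_{m+1-i}$ in position $(i,i)$. For $s\ge0$, let $\HH(r,s)$ be the law of
\[
T=\begin{bmatrix}
A_1&B_1&&\\
B_1^\dag&A_2&\ddots&\\
&\ddots&\ddots&B_{n-1}\\
&&B_{n-1}^\dag&A_n
\end{bmatrix},
\]
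where $A_k\sim\mathrm{G}\FF\mathrm{E}(r)$ and $B_k\sim\SQW(r,(r+s)(n-k))$ are all independent.
\end{Definition}

\subsection{Two classical facts}

First, the symmetrized eigenvalue density of $\mathrm{G}\FF\mathrm{E}(N)$ is \cite[Section 2.5]{AGZ}
\begin{equation}\label{eq:GFE}
\frac1{Z_N}|\Delta(\lambda)|^\beta e^{-\frac\beta4\sum_i\lambda_i^2},\qquad
Z_N=N!\,(2\pi)^{\frac N2}\Big(\frac\beta2\Big)^{-\frac\beta4N(N-1)-\frac N2}\prod_{j=1}^N\frac{\Gamma(\beta j/2)}{\Gamma(\beta/2)}.
\end{equation}

The second is Bartlett's decomposition \cite{Bartlett}. If $X$ is an $N\times r$ standard Gaussian matrix, the Gram--Schmidt process gives a unitary $V=V(X)$ with
\begin{equation}\label{eq:QR}
V^\dag X=\begin{bmatrix}B_0^\dag\\0\end{bmatrix},\qquad B_0\sim\SQW(r,N).
\end{equation}
Indeed, given the first $i-1$ columns, the $i$th column has independent standard normal coordinates along the $i-1$ orthonormal vectors built so far, and its remaining component is an independent standard Gaussian vector in dimension $N+1-i$.

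\section{The eigenvalue density via biasing}\label{sec:bias}

\subsection{Tridiagonalization from a Gaussian block}

For an $N\times N$ matrix $G$ and an $N\times r$ matrix $X$, define the $N\times N$ matrix
\[
K(G,X)=\big[X,\ GX,\ \dots,\ G^{n-1}X\big].
\]
For unitary $U$ we have $K(U^\dag GU,U^\dag X)=U^\dag K(G,X)$, so
\begin{equation}\label{eq:inv}
|\det K(U^\dag GU,U^\dag X)|=|\det K(G,X)|.
\end{equation}
We will evaluate this quantity in two bases, one making $G$ block tridiagonal and one making it diagonal. The first is given by a variant of the reduction in \cite{BV}.

\begin{Lemma}\label{lem:tridiag}
Let $G\sim\mathrm{G}\FF\mathrm{E}(N)$ and let $X$ be an independent $N\times r$ standard Gaussian matrix. There is a unitary $U=U(G,X)$ such that
\[
U^\dag GU=T,\qquad U^\dag X=\begin{bmatrix}B_0^\dag\\0\end{bmatrix},
\]
where $T\sim\HH(r,0)$ and $B_0\sim\SQW(r,rn)$ are independent. If $B_1,\dots,B_{n-1}$ are the blocks above the diagonal of $T$, then
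\begin{equation}\label{eq:krylov}
|\det K(G,X)|=\prod_{k=0}^{n-1}(\det B_k)^{n-k}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $V$ and $B_0$ from \eqref{eq:QR}. By unitary invariance, $V^\dag GV$ has law $\mathrm{G}\FF\mathrm{E}(N)$ and is independent of $X$. For $n=1$ take $U=V$. For $n>1$ write
\[
V^\dag GV=\begin{bmatrix}A_1&X'^\dag\\X'&G'\end{bmatrix},\qquad A_1\sim\mathrm{G}\FF\mathrm{E}(r).
\]
The pair $(G',X')$ is independent of $(A_1,B_0)$ and satisfies the hypothesis of the lemma with $n-1$ in place of $n$. Induction gives a unitary $U'=U'(G',X')$, and $U=V(I_r\oplus U')$ has the required properties.

Since $T$ is block tridiagonal, $K(T,U^\dag X)$ is block upper triangular with diagonal blocks $B_k^\dag\cdots B_1^\dag B_0^\dag$, $0\le k\le n-1$. Together with \eqref{eq:inv} this gives \eqref{eq:krylov}.
\end{proof}

\subsection{Reduction to a Gaussian moment}

For $\lambda\in\R^N$ and an $N\times r$ matrix $X$ with rows $x_1,\dots,x_N$, set
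\begin{equation}\label{eq:D}
D_n(\lambda,X)=\det K(\diag\lambda,X)=\det\big[\,x_i,\ \lambda_ix_i,\ \dots,\ \lambda_i^{n-1}x_i\,\big]_{1\le i\le N}.
\end{equation}
Permuting the pairs $(\lambda_i,x_i)$ changes at most the sign of $D_n$. So for standard Gaussian $X$, the moments of $|D_n(\lambda,X)|$ are symmetric functions of $\lambda$.

\begin{Proposition}\label{prop:bias}
For all $r,n\ge1$ and $s\ge0$, the symmetrized eigenvalue density of $\HH(r,s)$ is
\[
\frac1C\,|\Delta(\lambda)|^\beta\,E|D_n(\lambda,X)|^{\beta s}\,e^{-\frac\beta4\sum_i\lambda_i^2},
\]
where $X$ is an $N\times r$ standard Gaussian matrix and $C$ is given by \eqref{eq:C}.
\end{Proposition}

\begin{proof}
In the setting of Lemma~\ref{lem:tridiag}, bias by $w=|\det K(G,X)|^{\beta s}$. By \eqref{eq:krylov},
\[
w=\prod_{k=0}^{n-1}\prod_{i=1}^r(B_k)_{ii}^{\beta s(n-k)}.
\]
The biasing therefore preserves the independence of the entries of the blocks. It changes the law of $(B_k)_{ii}$ from $\xi_{r(n-k)+1-i}$ to $\xi_{(r+s)(n-k)+1-i}$ and leaves the other entries alone. So $T\sim\HH(r,s)$ under the biased measure. The index $j=r(n-k)+1-i$ runs once through $1,\dots,N$, and $n-k=\lceil j/r\rceil$. Hence \eqref{eq:chi} gives
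\[
Ew=\Big(\frac2\beta\Big)^{\frac\beta4sN(n+1)}\prod_{j=1}^N\frac{\Gamma\big(\frac\beta2(j+s\lceil j/r\rceil)\big)}{\Gamma(\beta j/2)},\qquad\text{so that}\qquad Z_N\,Ew=C.
\]

Now write $G=W(\diag\lambda)W^\dag$ with $W=W(G)$ unitary. Here $\lambda$ also lists the eigenvalues of $T$. By \eqref{eq:inv}, $w=|D_n(\lambda,W^\dag X)|^{\beta s}$, and given $G$ the matrix $W^\dag X$ is standard Gaussian. Thus $E[w\mid G]$ is the function $E|D_n(\,\cdot\,,X)|^{\beta s}$ evaluated at $\lambda$. The biasing multiplies the density \eqref{eq:GFE} by this function and divides it by $Ew$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to compute the moments. For $\lambda=(\lambda_1,\dots,\lambda_{2n})$ let
\[
P_n(\lambda)=\Delta(\lambda)\Pf\left(\frac{\mathbf 1_{i\ne j}}{\lambda_i-\lambda_j}\right),\qquad P_0=1.
\]
This is a polynomial, as we check in Lemma~\ref{lem:Pf}.

\begin{Theorem}\label{thm:moment}
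Let $X$ be an $rn\times r$ standard Gaussian matrix and $\lambda\in\R^{rn}$. For every $r$,
\begin{equation}\label{eq:second}
E|D_n(\lambda,X)|^2=\sum_{(\cA_1,\dots,\cA_r)\in\cP_{r,n}}\ \prod_{j=1}^r\Delta(\cA_j)^2.
\end{equation}
For $r=2$,
\begin{equation}\label{eq:two}
E|D_n(\lambda,X)|^2=2^nP_n(\lambda),\qquad E|D_n(\lambda,X)|^4=(24/\beta)^nP_n(\lambda)^2.
\end{equation}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inserting \eqref{eq:second} in Proposition~\ref{prop:bias} gives \eqref{density1}. The first identity in \eqref{eq:two} shows that $P_n=|P_n|$ on $\R^{2n}$. Inserting \eqref{eq:two} therefore gives \eqref{density2}, since $(24/\beta)^n=2^n/(\beta/12)^n$.
\end{proof}

\section{The second moment for general $r$}\label{sec:second}

This computation is the one in \cite[Section 4]{RV}.

\begin{proof}[Proof of \eqref{eq:second}]
Group the columns in \eqref{eq:D} according to the column of $X$ they come from. The $j$th group has rows $X_{ij}(1,\lambda_i,\dots,\lambda_i^{n-1})$, so its minor on an $n$-element set of rows $\cA$ is $\pm\Delta(\cA)\prod_{i\in\cA}X_{ij}$. Laplace expansion along the $r$ groups gives
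\begin{equation}\label{eq:laplace}
D_n(\lambda,X)=\sum_{(\cA_1,\dots,\cA_r)\in\cP_{r,n}}\pm\prod_{j=1}^r\Big(\Delta(\cA_j)\prod_{i\in\cA_j}X_{ij}\Big).
\end{equation}
Different partitions give different square-free monomials in the entries of $X$. These entries are independent and centered with $E|X_{ij}|^2=1$, so the monomials are orthonormal, and \eqref{eq:second} follows.
\end{proof}

\section{The second and fourth moments for $r=2$}\label{sec:two}

We show that both sides of each identity in \eqref{eq:two} have the following property.

\begin{Definition}
Let $p\in\{2,4\}$ and $c\in\R$. A sequence $(f_n)_{n\ge0}$ with $f_0=1$ has \emph{type $(p,c)$} if, for each $n\ge1$, $f_n$ is a symmetric polynomial in $2n$ variables, of degree at most $p(n-1)$ in each, and
\begin{equation}\label{eq:rec}
f_n(t,t,\mu)=c\,\prod_{i=1}^{2n-2}(\mu_i-t)^p\cdot f_{n-1}(\mu),\qquad \mu=(\mu_1,\dots,\mu_{2n-2}).
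\end{equation}
\end{Definition}

\begin{Lemma}\label{lem:unique}
There is at most one sequence of type $(p,c)$.
\end{Lemma}

\begin{proof}
Suppose that two such sequences agree at $n-1$, and let $h$ be the difference of their $n$th terms. By \eqref{eq:rec} and symmetry, $h$ vanishes whenever two variables coincide, so $\Delta$ divides $h$. The quotient $h/\Delta$ is antisymmetric, so it is divisible by $\Delta$ as well. But $\Delta^2$ has degree $4n-2>p(n-1)$ in each variable. Hence $h=0$.
\end{proof}

\begin{Lemma}\label{lem:Pf}
The sequence $c^nP_n^{p/2}$ has type $(p,c)$.
\end{Lemma}

\begin{proof}
It is enough to show that $P_n$ has type $(2,1)$. The Pfaffian is a signed sum, over the perfect matchings of $\{1,\dots,2n\}$, of the products of $(\lambda_i-\lambda_j)^{-1}$ over matched pairs $i<j$. Multiplied by $\Delta(\lambda)$, each term becomes a polynomial of degree $2n-2$ in each variable. Exchanging two variables changes the sign of both $\Delta$ and the Pfaffian, so $P_n$ is symmetric.

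Write $\lambda=(\lambda_1,\lambda_2,\mu)$, so that
\[
\Delta(\lambda)=(\lambda_1-\lambda_2)\,\Delta(\mu)\prod_i(\lambda_1-\mu_i)(\lambda_2-\mu_i).
\]
At $\lambda_1=\lambda_2=t$ only the matchings that pair $1$ with $2$ survive. Their contribution to the Pfaffian is $(\lambda_1-\lambda_2)^{-1}$ times the Pfaffian in the variables $\mu$. Hence $P_n(t,t,\mu)=\prod_i(\mu_i-t)^2\,P_{n-1}(\mu)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:two}]
For $p\in\{2,4\}$ let $f_n(\lambda)=E|D_n(\lambda,X)|^p$, with $D_0=1$. Since $p$ is even and $\lambda$ is real, $f_n$ is a symmetric polynomial. The variable $\lambda_i$ occurs only in row $i$ of \eqref{eq:D}, so $f_n$ has degree at most $p(n-1)$ in it.

In \eqref{eq:D}, subtract from each block column $t$ times the preceding one, working from right to left. Row $i$ becomes
\[
\big[\,x_i,\ (\lambda_i-t)x_i,\ (\lambda_i-t)\lambda_ix_i,\ \dots,\ (\lambda_i-t)\lambda_i^{n-2}x_i\,\big].
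\]
If $\lambda=(t,t,\mu)$, the first two rows vanish outside the first two columns, so the matrix is block triangular. Let $X'$ consist of the first two rows of $X$, and $X''$ of the others. Then
\begin{equation}\label{eq:factor}
D_n\big((t,t,\mu),X\big)=\det X'\cdot\prod_{i=1}^{2n-2}(\mu_i-t)\cdot D_{n-1}(\mu,X'').
\end{equation}
As $X'$ and $X''$ are independent, $f_n$ has type $(p,c)$ with $c=E|\det X'|^p$. Lemmas~\ref{lem:unique} and~\ref{lem:Pf} now give $f_n=c^nP_n^{p/2}$.

Finally, $c=E\xi_2^p\,E\xi_1^p$ by \eqref{eq:QR}, while $E\xi_d^2=d$ and $E\xi_d^4=d(d+2/\beta)$. So $c=2$ for $p=2$. For $p=4$ we get $c=24$ if $\beta=1$ and $c=12$ if $\beta=2$, that is, $c=24/\beta$.
\end{proof}

This completes the proof of Theorem~\ref{thm:moment}, and with it that of Theorem~\ref{thm:main}.

\begin{Remark}
The recursion \eqref{eq:rec} holds for every even moment. For $p=6$, however, the inequality $4n-2>p(n-1)$ fails as soon as $n=2$, and the recursion determines $f_2$ only up to a multiple of $\Delta^2$. The argument thus stops at $\beta s=6$, which is where the computer calculations reported in \cite{RV} indicate that \eqref{density2} ceases to hold.
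\end{Remark}

\section{Identities for Vandermonde sums}\label{sec:identities}

For an $n$-element subset $\cA$ of $\{1,\dots,2n\}$ with complement $\cA'$, set
\[
v(\cA)=(-1)^{\sum_{i\in\cA}i}\,\Delta(\cA)\Delta(\cA').
\]
For $\eps\in\{0,1\}^4$, write $|\eps|$ for the sum of its coordinates and $\bar\eps=(1,1,1,1)-\eps$. Given four such subsets $\cA_1,\dots,\cA_4$, the \emph{overlap size} $x_\eps$ is the number of indices $i$ with $(\mathbf 1_{i\in\cA_1},\dots,\mathbf 1_{i\in\cA_4})=\eps$.

\begin{Proposition}\label{prop:conj}
We have $\sum_{|\cA|=n}\Delta(\cA)^4\Delta(\cA')^4=2^nP_n^2$. Moreover, fix nonnegative integers $x=(x_\eps)$ with $\sum_{\eps:\,\eps_1=1}x_\eps=n$, and let $\mathcal S_x$ be the set of quadruples with these overlap sizes. Then
\begin{equation}\label{eq:conj}
\sum_{\mathcal S_x}\ \prod_{k=1}^4v(\cA_k)
=\mathbf 1\big(x_\eps=x_{\bar\eps}\text{ for all }\eps\big)\ n!\prod_{\eps:\,\eps_1=1}\frac{(-1)^{|\eps|x_\eps}}{x_\eps!}\ \sum_{|\cA|=n}\Delta(\cA)^4\Delta(\cA')^4.
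\end{equation}
\end{Proposition}

Identity \eqref{eq:conj} is \cite[Conjecture 6.3]{RV} with two misprints corrected. There the Vandermonde factors on the left are squared, which gives the two sides different degrees. Also, the exponent of $-1$ contains $x_7$ in place of $x_8$ (in the numbering of \cite{RV}, the relevant overlaps with $|\eps|$ odd are $x_2,x_3,x_5,x_8$). The permutation sign used there differs from $(-1)^{\sum_{i\in\cA}i}$ by a sign depending only on $n$, which cancels in a product of four.

\begin{proof}
Fix real weights $w_\eps$. Given $\eps(1),\dots,\eps(2n)\in\{0,1\}^4$, let $X^{(k)}$ be the $2n\times2$ matrix whose $i$th row is $(\eps_k(i),1-\eps_k(i))$. Summing over all choices of the $\eps(i)$, define
\[
f_n(\lambda)=\sum\ \prod_{i=1}^{2n}w_{\eps(i)}\prod_{k=1}^4D_n\big(\lambda,X^{(k)}\big).
\]
Let $\cA_k=\{i:\eps_k(i)=1\}$. By the Laplace expansion \eqref{eq:laplace}, $D_n(\lambda,X^{(k)})$ vanishes unless $|\cA_k|=n$, in which case it equals $v(\cA_k)$ up to a sign depending only on $n$. So the left side of \eqref{eq:conj} is the coefficient of $\prod_\eps w_\eps^{x_\eps}$ in $f_n$.

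A product of four determinants is unchanged when the same two rows are exchanged in each, so $f_n$ is symmetric. It has degree at most $4(n-1)$ in each variable. By \eqref{eq:factor} it has type $(4,c)$ with
\[
c=\sum_{\eps,\delta}w_\eps w_\delta\prod_{k=1}^4(\eps_k-\delta_k)=2\sum_{\eps:\,\eps_1=1}(-1)^{|\eps|}w_\eps w_{\bar\eps}.
\]
Hence $f_n=c^nP_n^2$ by Lemmas~\ref{lem:unique} and~\ref{lem:Pf}. Taking $w_{1111}=w_{0000}=1$ and all other weights zero gives the first claim. Expanding $c^n$ by the multinomial theorem then gives \eqref{eq:conj}.
\end{proof}

\end{document}
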